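\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\reals}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\din}{\delta_{\rm in}}
\newcommand{\dout}{\delta_{\rm out}}

\begin{document}

\title{Polynomial bounds for the fold-and-cut problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Any straight line drawing with $n$ vertices can be cut out of a sheet of
paper with one straight cut, after a flat folding with $n^{O(1)}$ creases.
\end{abstract}

\maketitle

\section{Introduction}

The following theorem settles a problem raised by Bern, Demaine, Eppstein
and Hayes \cite{BDEH}.

\begin{thm}\label{main}
There is a constant $C$ with the following property. Let $\Gamma$ be a planar
straight line graph with at most $n\geq2$ vertices, drawn on a polygonal sheet
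$R$, and give each face of $\Gamma$ a sign. Then $R$ has a flat folding
$F=(v,u):R\to\reals^2$ with at most $n^C$ creases, such that $u$ vanishes
exactly on $\Gamma$ and has the given sign on each face.
\end{thm}

Thus a cut along the line $u=0$ cuts $\Gamma$ and nothing else. The graph need
not be connected. If it bounds a polygon with holes, we may put the polygon on
one side of the line and the rest of the sheet on the other.

The fold-and-cut theorem says that $\Gamma$ can be lined up by some flat
folding; see \cite[Chapter 17]{DO}. Demaine, Demaine and Lubiw \cite{DDL} gave
a construction based on the straight skeleton, but for fixed $n$ its creases
can spiral for an arbitrarily long time, or never terminate. The disk packing
construction of \cite{BDEH} (see also \cite{BH}) always terminates. Its size is
governed by the integral of the reciprocal of the local feature size along
$\Gamma$, which is unbounded even for rectangles, and its authors asked for a
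solution polynomial in $n$. Bishop \cite{Bishop-nonobtuse} has solved the
analogous problem for nonobtuse triangulation. For folding, we know of no
earlier bound that depends on $n$ alone.

Theorem \ref{main} is about the folded state, not about a motion that reaches
it. The exponent given by the proof is large. We do not compute it, and the
best exponent remains unknown.

Our main tool is the thick/thin decomposition, in the spirit of Bishop's work
on quadrilateral meshes \cite{Bishop-quad}. The thin parts carry all the
degenerate geometry, but are so simple that each can be folded explicitly. The
thick parts have bounded area in a metric of hyperbolic type, so they can be
cut into a controlled number of well shaped triangles. Creases propagate across
the thin parts and are absorbed by the triangles. The difficulty with no
counterpart in meshing is that paper cannot pass through itself. We deal with
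it by pleating the pieces so that they fit inside one another.

Several other ingredients are borrowed. Perpendiculars come from \cite{DDL},
and stopping propagation paths in thick parts from \cite{Bishop-nonobtuse}.
Lemma \ref{molecule} is a case of Lang's universal molecule \cite{Lang,BS}.
Lemma \ref{stack} extends the spanning tree argument that orders the layers in
\cite{BDEH}.

\section{Flat foldings and the order of the layers}\label{prelim}

A \emph{folding} of a polygon is a continuous map $F$ to $\reals^2$ that is an
isometry on each piece of a finite polygonal subdivision. The edges of the
subdivision are the \emph{creases}. It is a \emph{flat folding} if $(F,0)$ is a
uniform limit of piecewise linear embeddings into $\reals^3$. The third
coordinate of a nearby embedding then records the order of the layers. A flat
folding restricts to a flat folding of any smaller polygon.

Suppose $w$ is continuous and piecewise linear, with $|\nabla w|=1$. A
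\emph{perpendicular} is a path that runs parallel to $\nabla w$ on each piece.
At a crease of $w$ the gradient is reflected, so neighboring perpendiculars
remain a constant distance apart. If $v$ is continuous, constant on
perpendiculars, and changes at unit rate across them, then $(v,w)$ is a
folding. It remains one if $v$ or $w$ is composed with a continuous function
having finitely many pieces of slope $\pm1$.

\begin{lemma}\label{pleat}
Suppose $K\geq 1$, and $0<2\epsilon\leq\delta_j$ and $B_j\leq K\delta_j$ for
$j=1,\dots,m$. There is a continuous function $z$ on $[0,\infty)$, with $O(mK)$
pieces of slope $\pm1$, such that $z(s)=s$ for $s\leq\min\delta_j$,
$z(s)\geq\epsilon$ for $s\geq\epsilon$, and $z\leq\delta_j$ on $[0,B_j]$.
\end{lemma}

\begin{proof}
Sort the $\delta_j$ in increasing order. Rise to $\delta_1$, oscillate between
$\delta_1/2$ and $\delta_1$ until past $B_1$, rise to $\delta_2$, and so on.
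\end{proof}

Next we give a criterion for a folding to be flat. Let $D$ be a polygonal disk
and $F=(v,u):D\to\reals^2$ a piecewise linear map. Suppose $v$ is constant on
$\partial D$ and on each of finitely many disjoint connected polygonal graphs
inside $D$, called \emph{spines}. A spine may be a point. Suppose the rest of
$D$ consists of open annuli, called \emph{columns}, each swept out
monotonically by simple closed level curves of $v$. The \emph{width} of a
column is the length of its image under $v$. A spine is the inner end of one
column, its \emph{parent}, and the outer end of one \emph{child} for each of
its bounded faces. We assume that $v$ \emph{folds} at every spine, meaning that
its values on the parent and the children all lie to one side of its value on
the spine.

A \emph{seam} of a column is a polygonal path from one end to the other that
meets each level curve once. Suppose every column $B$ is given a seam
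$\gamma_B$ and a sign $s_B$. If $B$ is a child of a spine, we require that
$\gamma_B$ start at a point $p_B$ inside an edge of the spine. The column on
the other side of this edge is the \emph{host} of $B$, and it must be given a
seam $\gamma_B'$ with an endpoint at $p_B$. Passing repeatedly to hosts must
lead from $B$ to the parent of the spine. Two seams in the same open column
must be equal or disjoint.

The hosts make the columns into a tree rooted at the outermost column. The
\emph{packet} of $B$ is the closure of the union of $B$ and its descendants in
this tree.

\begin{lemma}\label{stack}
Suppose that
\begin{enumerate}
\item no column is wider than its host, and
\item $s_Bu(x)\leq s_Bu(y)$ whenever $x$ is in the packet of $B$,
$y\in\gamma_B\cup\gamma_B'$, and $v(x)=v(y)$.
\end{enumerate}
Then $(F,0)$ is a uniform limit of piecewise linear embeddings.
\end{lemma}

\begin{proof}
We build an embedding into $(v,u,h)$-space whose first two coordinates are
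close to $F$. This suffices, since $h$ can be rescaled. Let $k(B)$ be the depth
of $B$ in the tree, and take small numbers
$\eta_0\gg\eta_1\gg\dots\gg\theta>0$. Move the paths $\gamma_B\cup\gamma_B'$
sideways to make them disjoint, and thicken them to narrow bands. Thicken the
spines to narrow neighborhoods. We may assume that $F$ is constant across each
band, and that (2) holds with an error much smaller than $\theta$.

First we place the columns. Each column $B$ receives an interval $J_B$ of values
of $h$. Remove the band of $\gamma_B$ and go once around $B$, letting $h$
increase through $J_B$. This makes $B$ a graph over a rectangle in the
$(v,h)$-plane, and we let each remaining band occupy an interval of values of
$h$. If $B$ hosts $E$, choose $J_E$ strictly inside the interval of
$\gamma_E'$. Over $J_E$, displace that band by $2s_E\eta_{k(E)}$ in the $u$
direction, and call it the \emph{bridge} of $E$. Finally, close up $B$ by
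running the band of $\gamma_B$ back across all of $J_B$, displaced by
$s_B\eta_{k(B)}$. Call this the \emph{lid} of $B$.

By (2), the lid of $B$ clears the packet of $B$, including the other lids and
bridges in it, whose displacements are smaller. Also by (2), the bridge of $B$
clears the lid of $B$. The only other pieces with $h\in J_B$ are lids and
bridges of ancestors of $B$. So the columns are embedded disjointly.

Now let $\Sigma$ be the spine at the inner end of a column $A$. Say $v=v_0$ on
$\Sigma$ and $v>v_0$ on the adjacent columns. Shorten these columns so that
they end in the plane $v=v_1$, where $v_1=v_0+(k(A)+1)\theta$, and do the same
at every spine. By (1), the box
$$\{v_1-\theta<v<v_1,\ h\in J_A\}$$
misses the columns in the packet of $A$ and the boxes of all other spines. So
it contains only lids and bridges that clear the packet of $A$.

The points $p_B$ on $\Sigma$ determine a spanning tree of its dual graph. Hence
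cutting the neighborhood of $\Sigma$ along their bands leaves a disk $N$.
Starting at the end of $\gamma_A$, the boundary of $N$ runs along $A$ until it
meets a cut. It then crosses to the child hosted there, runs around that child
making similar detours, and returns to $A$. If we choose the directions of
travel in the children accordingly, this is the order of increasing $h$. So $N$
can be placed in the box as a graph over a half-disk in the $(v,h)$-plane,
keeping its $u$-coordinate apart from the displacements above. The diameter is
attached to the ends of the columns, and the curved side corresponds to the end
of the band of $\gamma_A$.

For each child $B$, use the band through $p_B$ to fill the narrow region in the
plane $v=v_1$ between the lid and the bridge of $B$. Continue the lid of $A$
across the half-disk, which (2) allows, and join it to the curved side. This
completes the embedding.
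\end{proof}

\section{A subdivision of the plane}\label{subdivide}

We may assume that $n$ is large and that $R$ has diameter $1$. The letters
$c,C$ denote positive absolute constants, and $P$ denotes a quantity bounded by
$n^C$. All three may change from line to line. The fixed quantities
$P_1,P_2,\dots$ are also bounded by $n^C$, and each is chosen much larger than
every $P$ that occurs before it. Let $d(x)$ be the distance from $x$ to the
nearest vertex of $\Gamma$.

There are two kinds of thin part: annuli around clusters of vertices, and narrow
channels between edges. We begin with the annuli.

The \emph{critical radii} are the number $1$ and the nonzero distances from a
vertex to a vertex or an edge. There are $O(n^2)$ of them. A \emph{gap} is a
component $(a,b)$ of their complement in $(0,\infty)$ with $b>n^9a$. This
includes a first gap with $a=0$ and a last one with $b=\infty$. For each gap
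the vertices fall into clusters of diameter at most $a$, at mutual distances at
least $b$. Choose a vertex $x_0$ in each cluster, and call
$$\{x: n^4a\leq|x-x_0|\leq n^{-4}b\}$$
a \emph{neck}. Let $\nu(x)\geq1$ be the least factor by which some neck must be
enlarged, at both ends, to contain $x$. The set $\{\nu<10\}$ is a union of
disjoint \emph{enlarged necks}, in each of which $d(x)$ is comparable to
$|x-x_0|$.

The next estimate plays the role of the hyperbolic area bound in
\cite{Bishop-quad}.

\begin{lemma}\label{area}
The integral of $d^{-2}$ over $\{\nu>1\}$ is $O(n^3\log n)$.
\end{lemma}

\begin{proof}
If $2n^4a<d(x)<n^{-4}b/2$ for some gap, then $x$ is in a neck. The remaining
values of $d$ form a set of logarithmic length $O(n^2\log n)$. Integrate in
polar coordinates about the nearest vertex.
\end{proof}

An edge that enters the disk $|x-x_0|<b$ passes within $a$ of $x_0$, and has no
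endpoint at distance between $a$ and $b$. So $\Gamma$ cuts an enlarged neck
into $O(n)$ nearly radial sectors. Use rays from $x_0$ to divide each sector of
angle greater than $\pi/4$ into equal angles between $\pi/8$ and $\pi/4$. If no
edge crosses the neck, treat it as a sector of angle $2\pi$. When $a>0$, add
one more ray, parallel to the bisector of the widest resulting sector. Its
position is fixed in Lemma \ref{close}. We call the added segments
\emph{spokes}. They will later be shortened to end near $\{\nu=2\}$.

Spokes must stay off the cut line. Let $\epsilon$ be $e^{-n}$ times the
smallest critical radius. Give the edges of $\Gamma$ \emph{level} $0$, and give
the spokes level $\epsilon$ when $a>0$. When $a=0$, let the level of a spoke
grow linearly from $0$ at the vertex to $\epsilon$ at its far end. If an edge
or spoke $e$ bounds a region, let $\ell_e$ be the affine function with unit
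gradient that equals the level on $e$ and increases into the region. In a
sector with sides $e,e'$ put $w=\min(\ell_e,\ell_{e'})$. A perpendicular climbs
from $e$ to the \emph{ridge} $\ell_e=\ell_{e'}$ and descends to $e'$.

\begin{lemma}\label{close}
The extra spoke can be placed on a line within $O(na)$ of $x_0$, so that the
perpendiculars in the enlarged neck close up after one turn.
\end{lemma}

\begin{proof}
If $a=0$, a perpendicular keeps its transverse distance from the vertex, so it
closes up. Suppose $a>0$. List the sides of the sectors in order as $e_i$. Let
$\alpha_i$ be the angle from $e_i$ to $e_{i+1}$, and $p_i$ the signed distance
of the line of $e_i$ from $x_0$. Measure position $t$ along $e_i$ from the
point of its line nearest $x_0$.

Ignoring levels, crossing the $i$th sector changes $t$ by
$(p_i+p_{i+1})\tan(\alpha_i/2)$. The levels contribute $O(\epsilon)$ in all. So
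the total change is independent of $t$, and is $O(a)$ if the line of the extra
spoke passes through $x_0$. It is an affine function of the offset of that
spoke, with slope at least $c/n$. Hence some offset of size $O(na)$ makes it
zero.
\end{proof}

Label these closed perpendiculars by $t$, measured on one fixed side, or by
transverse distance from the vertex if $a=0$. The height of each ridge is an
affine function of $t$ with constant term $O(na)$. The sector whose ridge rises
fastest is the \emph{main sector}. Its angle is at least $c/n$. If $h(t)$ is
the height of its ridge, then
\begin{equation}\label{tallest}
w\leq h(t)+Cna\quad\text{on the perpendicular labeled } t.
\end{equation}

Now we define the channels. A \emph{rung} is a segment that joins two edges or
spokes, meets no others, and makes equal angles with them on one side. We also
require that it either cross a sector of an enlarged neck, or have length less
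than $4n^{-2}d$. In the second case its two sides extend for a distance of
nearly $d$ in both directions without crossing. So they make an angle
$O(n^{-2})$, and no other edge comes between them nearby. Put
$$\lambda=\min(n^2\cdot\text{length}/d,\ \nu),$$
evaluating $d$ and $\nu$ at the endpoint on a fixed one of the two sides. The
rungs with $\lambda<3$ form disjoint one-parameter families. Sliding a rung by
$sd$, with $s$ small, changes $\lambda$ by a factor $1+O(s)$.

Take each family that contains a rung with $\lambda\leq1$, and shorten it from
each end until $\lambda=2$. An end that runs into a vertex or to infinity is
left alone. The region swept out is a \emph{channel}, and its end rungs are
\emph{cross cuts}.

A sector beside a spoke has angle at least $c/n$, so its cross cuts end within
$O(na)$ of the circles $\nu=2$. Move them slightly so that the cross cuts on
the two sides of a spoke share their endpoints, and end the spoke there.
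Shorten the cross cuts so that they stop at distance $\epsilon$ from $\Gamma$.
The \emph{thick part} $\Theta$ is what remains of the plane after removing the
channels and the $\epsilon$-neighborhood of $\Gamma$.

\begin{lemma}\label{thick}
There are at most $P$ channels. The set $\Theta$ is a bounded polygonal subset
of $\{\nu>1\}$ with angles at least $\pi/4$. Its side lengths, and the
distances in $\Theta$ between nonadjacent sides, are at least $cn^{-2}d$.
\end{lemma}

\begin{proof}
The channels cover the necks. A cross cut has $\lambda$ equal to, or very near,
$2$. So it has length at least $n^{-2}d$ and lies outside the necks. It meets
its sides at angles of about $3\pi/8$ or more. Since $\lambda$ varies slowly,
its family continues beyond it for a distance $cd$, through rungs that belong
to no channel. This gives the bounds on angles and side lengths, and the bounds
on distances that involve a cross cut. It also gives a disk of radius
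$cn^{-2}d$ beyond each cross cut. These disks have bounded overlap, so Lemma
\ref{area} bounds their number.

Finally, suppose two sides parallel to edges of $\Gamma$ come within $cn^{-2}d$
of each other across $\Theta$. Then a rung with $\lambda\leq1$ crosses $\Theta$
there. This is impossible, as all such rungs lie in channels.
\end{proof}

\section{Perpendiculars in the thin parts}\label{thin}

In a channel with sides $e,e'$, let $w$ be the minimum of $\ell_e$, $\ell_{e'}$
and $\epsilon$ plus the distance to the cross cuts. In the strips of width
$\epsilon$ between $\Gamma$ and $\Theta$, let $w$ be the distance to $\Gamma$.
Then $w$ is continuous and piecewise linear outside $\Theta$, with unit
gradient. It vanishes exactly on $\Gamma$ and equals $\epsilon$ on
$\partial\Theta$.

Near each cross cut the ridge of the channel forks at a point that we call a
\emph{tripod}. Three perpendiculars leave the tripod, one toward each side and
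one toward the cross cut. Perpendiculars between the tripod and the cross cut
are diverted from a side to the cross cut, where they end. All others cross the
channel from side to side.

\begin{lemma}\label{finite}
A perpendicular outside $\Theta$ crosses $O(n)$ channels before it closes up
around a neck, reaches $\Theta$, or reaches a tripod. Along it, $d$ varies by a
bounded factor.
\end{lemma}

\begin{proof}
If it meets $\{\nu<5\}$, it follows one of the closed curves of Lemma
\ref{close} until it closes up, is diverted, or ends. Otherwise, each channel
that it crosses has width $O(n^{-2}d)$ and turns it by an angle $O(n^{-2})$.
Over $4n$ crossings it is therefore nearly straight and has length $O(d/n)$, so
it cannot cross an edge twice. But $\Gamma$ has fewer than $3n$ edges.
\end{proof}

The closed perpendiculars around a neck fill an annulus, which we call a
\emph{river}. It includes those with $n^4a\leq t\leq n^{-4}b$, and each of its
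boundary loops passes through a tripod. For $a=0$ the river is a disk about the
vertex. Let $D$ be the disk bounded by the perpendicular $t=2n^4$ in the
outermost river. It contains $R$, and we will fold all of $D$.

We now triangulate $\Theta$. Each vertex $q$ of the triangulation on
$\partial\Theta$, other than the end of a spoke, sends out a perpendicular. Let
$q^*$ denote its other end. The \emph{special points} are the vertices on
$\partial\Theta$, the points $q^*$, and the ends on $\partial\Theta$ of
perpendiculars from tripods.

\begin{lemma}\label{generic}
After moving the cross cuts slightly, we can cut $\Theta$ into at most $P$
triangles so that the following hold.
\begin{enumerate}
\item The triangles have angles at least $c$ and sides comparable to $d/P_1$.
\item The special points are distinct and at least $d/P$ apart along
$\partial\Theta$. No perpendicular joins two different tripods or vertices.
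\end{enumerate}
\end{lemma}

\begin{proof}
Slide each end of a cross cut along its side, by an independent uniform random
amount between $0$ and $cn^{-2}d$. A corner of $\Theta$ has a \emph{foot} on
its edge or spoke, and a tripod has feet at the two ends of a rung. The feet of
a tripod move at a rate comparable to $1$ with either end of its cross cut. For
a channel whose sides meet at distances $s,s'$ from the ends of a cross cut of
length $L$, they lie at distance $(s+s'\pm L)/2$ from the meeting point. The
parallel case is a limit of this one. We ignore the levels here, since they
move perpendiculars by only $O(n\epsilon)$.

Given two different corners or tripods $X,Y$, we can name them so that $X$
depends on a random variable on which $Y$ does not. Follow the foot of $Y$
across successive rungs with $\lambda<4$. As in Lemma \ref{finite}, this gives
$O(n)$ points. If $P$ is large, then with high probability the foot of $X$ is
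not within $d/P$ of any of them, for all pairs at once. Fix such a choice.
Passing across rungs preserves distances, and so does diversion to a cross cut.
Hence (2) holds for the corners and tripods.

The special points found so far cut $\partial\Theta$ into intervals, and the
perpendiculars join these isometrically in pairs. No interval is paired with
itself, since an isometric involution of an interval has a fixed point. So if a
new point $q$ is far from the existing special points, then $q^*$ is equally
far from them and from $q$.

Let $\sigma=d/P_1$. Choose vertices on $\partial\Theta$, including the corners,
with spacing between $2\sigma$ and $5\sigma$. Move the new ones in turn, by at
most $\sigma/10$, to lie at least $d/P$ from all previous special points. This
is possible because there are at most $P$ of them, and it gives (2).

Add a maximal set of interior points at distance at least $\sigma$ from each
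other and from $\partial\Theta$, and take the constrained Delaunay
triangulation, as in \cite{Chew}. Its edges have length at least $c\sigma$. Its
circumradii are $O(\sigma)$, since a larger circumdisk would contain a vertex
visible from its triangle. This gives (1), and Lemma \ref{area} bounds the
number of triangles.
\end{proof}

\section{Folding the triangles}\label{triangles}

A triangle must accept whatever creases arrive at its sides. The following
lemma allows this. Vertices with angle $\pi$ are permitted, and are called
\emph{flat}.

\begin{lemma}\label{molecule}
Let $Q$ be a convex polygon with $k$ vertices. Suppose the vertices are the
centers of disks of radii $\rho_i>0$ with disjoint interiors, consecutive disks
being tangent. Then $Q$ has a folding $(y,w)$ with $O(k^2)$ pieces such that
the following hold.
\begin{enumerate}
\item $w\geq\epsilon$ on $Q$. On $\partial Q$ we have $w=\epsilon$, and $y$ is
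the distance along each side from its point of tangency.
\item $y\geq0$, and $\{y=0\}$ is a tree that cuts $Q$ into $k$ \emph{petals},
one for each vertex.
\item In the $i$th petal each level set $\{y=s\}$, $0<s<\rho_i$, is one arc
with ends on $\partial Q$. The set $\{y=\rho_i\}$ is the vertex, or a segment
starting there if the vertex is flat.
\end{enumerate}
\end{lemma}

\begin{proof}
Move the sides inward at unit speed, and let $w$ be $\epsilon$ plus the time.
Let each point of tangency move perpendicularly to its side, and let $y$ be the
distance from it along the side. A vertex of angle $\alpha$ moves along its
bisector, and its radius decreases at rate $\cot(\alpha/2)$. Thus consecutive
disks stay tangent. Stop when two nonconsecutive disks touch or a radius
vanishes.

If some radius vanishes, then all do. Otherwise a maximal run of vanished disks
would be a single point, at which the boundary turns through a positive angle.
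The disks on the two sides of the run would both pass through this point, and
so would overlap. They cannot be the same disk, since its vertex has a positive
angle.

So either the polygon has shrunk to a point and we are done, or all radii are
positive and two nonconsecutive disks touch. In that case the segment between
their centers is a diagonal. It cuts the polygon into two with fewer vertices,
each satisfying the hypotheses, and we continue in both. The two halves agree
on the diagonal.

There are $O(k)$ stages with $O(k)$ pieces each. Properties (2) and (3) follow
by induction. The trees of the two halves join at the new point of tangency,
and the petals at the ends of the diagonal join along its two halves.
\end{proof}

To apply the lemma we mark points of tangency on the sides of the triangles.
For each vertex $q$ of the triangulation, let $\rho_q=d(q)/P_2$. Mark the
points at distance $\rho_q$ from $q$ on the edges at $q$. If $q^*$ is defined,
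mark the two points at distance $\rho_q$ from it. Also mark the ends of the
perpendiculars from the tripods.

Consider the intervals between marks that contain no point $q$ or $q^*$. Each
one either lies on an interior edge, or is joined isometrically to another by a
strip of perpendiculars. Divide them into equal parts of length comparable to
$d/P_3$, in the same way at both ends of each strip.

In a triangle, put a disk of radius $\rho_q$ at each corner $q$, and a disk on
each other interval between marks as diameter. By Lemma \ref{generic} and the
choice of $P_2,P_3$, nonconsecutive disks are at least $d/P$ apart. Apply Lemma
\ref{molecule}. This extends $w$ over $\Theta$. Centers and radii change at
bounded speed, so the first stage of the construction lasts for a time at least
$d/P$.

Now cut along the perpendiculars from the marks, the trees in the triangles,
and the boundary loops of the rivers. Outside the rivers the pieces are disks,
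which we call \emph{flaps}. There are three types.
\begin{enumerate}
\item[I.] Two flat petals, joined along an interior edge or by a strip of
perpendiculars.
\item[II.] The corner petals at a vertex $q\in\partial\Theta$, joined by a
strip to the flat petal at $q^*$. If $q$ is a corner of $\Theta$, the flap also
includes a corner of a channel.
\item[III.] The corner petals at an interior vertex or at the end of a spoke.
In the second case the flap also includes two corners of channels. These flaps
do not meet $\Gamma$.
\end{enumerate}

Extend $y$ to each flap as the transverse distance from its boundary. The level
sets of $y$ are simple closed curves, which shrink to a point or an arc as $y$
increases to the \emph{radius} $\rho$ of the flap. There are at most $P$ flaps.
On each, $d$ varies by a bounded factor, $w\leq Cd$, and $d/P\leq\rho\leq d$.

\section{Choosing the heights}\label{heights}

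In this section we pleat $w$ to obtain $u$. The aim is that each flap should be
at least as tall as everything we later put inside it.

Removing the rivers from $D$ leaves regions tiled by flaps, which we call
\emph{districts}. A district is bounded on the outside by the inner loop of a
river, and on the inside by the outer loops of other rivers. The boundaries of
its flaps form a graph whose bounded faces are disks. This graph is therefore
connected, and it will be a spine.

By Lemma \ref{generic} each loop contains just one tripod. So on the side away
from its river it is bordered by a single flap of type I, its \emph{bank}. The
flaps that meet the channel of the main sector of a neck form its \emph{inner}
and \emph{outer rims}. The rims include the banks. On the inner rim $d$ is
comparable to $n^4a$, and on the outer rim to $n^{-4}b$.

Fix a district. Call two triangles \emph{linked} if some flap has petals in
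both. Choose a triangle $T_0$ containing a petal of the bank along the outer
boundary of the district. Let $d(T)$ be the maximum of $d$ on a triangle $T$.
Let $\beta(T)$ be the maximum, over chains of linked triangles from $T_0$ to
$T$, of the smallest value of $d(T')$ in the chain.

\begin{lemma}\label{chain}
$c\,d(T)/n\leq\beta(T)\leq d(T)$.
\end{lemma}

\begin{proof}
Take $x\in T$. The disks of radius $d(x)/(10n)$ about the vertices of $\Gamma$
subtend a total angle less than $2\pi$ at $x$, so a generic ray from $x$ can be
chosen to miss them. Follow it until it reaches the bank along the outer
boundary. If it crosses an inner boundary loop, skip ahead to where it returns,
which is in the same flap. Every flap met has $d\geq c\,d(T)/n$. Consecutive
flaps share a boundary arc, and hence have petals in a common triangle. This
gives the required chain. The upper bound is clear.
\end{proof}

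Let $[s]$ denote the largest power of $2$ not exceeding $s/P_4$. We assign a
\emph{ceiling} $\delta(T)$ to every triangle, and numbers $\dout,\din$ to every
river, working from the outside in.
\begin{itemize}
\item $\dout$ is the least ceiling of a triangle containing a petal of the
outer rim. For the outermost river it is $\infty$.
\item $\din$ is the minimum of $\dout/4$ and of $[\beta(T)]$ over the triangles
containing a petal of the inner rim. If $a=0$, put $\din=0$.
\item In the district just inside the river,
$\delta(T)=\min(\din,[\beta(T)])$.
\end{itemize}
Thus all triangles that meet the inner rim have ceiling exactly $\din$.

\begin{lemma}\label{ceiling}
$c\,d(T)/(nP_4)\leq\delta(T)\leq d(T)/P_4$ for every triangle $T$.
\end{lemma}

\begin{proof}
Use induction from the outside in. In the district inside a river we have
$d\leq Cn^4a$, while $d\geq cn^4a$ on the inner rim. So Lemma \ref{chain} gives
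the lower bound for every term except $\dout/4$. By induction, $\dout$ is at
least a constant times $n^{-4}b/(nP_4)$. Since $n^{-4}b>n\cdot n^4a$, this term
satisfies the bound with a factor of order $n$ to spare. So the constant does
not deteriorate.
\end{proof}

In particular, ceilings are much larger than $\epsilon$. By the choice of
$P_4$, they are much smaller than the radii of nearby flaps and the duration of
the first stage in Lemma \ref{molecule}. For a flap $\Phi$, let
$\delta^+(\Phi)$ and $\delta^-(\Phi)$ be the largest and smallest ceilings of
the triangles containing its petals.

We set $u=\pm z(w)$, using the sign of the face of $\Gamma$. The function $z$
depends on the triangle or channel, as follows. In the strips of width
$\epsilon$ along $\Gamma$ it is the identity.

In a triangle $T$, apply Lemma \ref{pleat} to the single pair
$(\delta(T),\max_Tw)$.

In the channel of a main sector, put $B=h(2n^4a)$. Let $z$ rise to $\din$ and
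oscillate in $[\din/2,\din]$, so that $z(B)=\din$. Then let it rise to $\dout$
and oscillate in $[\dout/2,\dout]$. If $a=0$, then $B=0$ and the first
oscillation is omitted. For the outermost river only $[0,B]$ is needed.

In any other channel, apply Lemma \ref{pleat} to the following pairs. For each
flap $\Phi$ that meets the channel, take $(\delta^-(\Phi),\max_\Phi w)$. For
each river that crosses it, take $(\din,B+Cna)$ if $a>0$, and take $\dout$ with
the maximum of $w$ on the river if $b<\infty$.

By Lemma \ref{ceiling}, each $z$ has at most $P$ pieces on the range where it
is used. Each is the identity on $[0,\epsilon]$, and $w\leq\epsilon$ wherever
two triangles or channels meet. So $u$ is continuous. It vanishes exactly on
$\Gamma$ and has the required signs. By construction,
\begin{equation}\label{low}
|u|\leq\delta^-(\Phi)\quad\text{on the part of a flap }\Phi
\text{ outside the triangles}.
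\end{equation}
Since each $z$ is $1$-Lipschitz, (\ref{tallest}) shows that on the
perpendicular labeled $t$ in a river,
\begin{equation}\label{river}
|u|\leq H(t):=\min\bigl(\dout,\ \din+\max(0,h(t)-B)\bigr).
\end{equation}

\section{Stacking the flaps}\label{stacking}

It remains to define $v$ and apply Lemma \ref{stack}. We will cut each flap
into columns along level curves of $y$, and each river along closed
perpendiculars. The spines are these curves, the centers of the flaps, the
vertices of $\Gamma$, and the graphs formed by the boundaries of the flaps in
each district. On each column let $v$ change at unit rate across the level
curves. Working inward from $\partial D$, choose the directions so that $v$
folds at every spine. Then $F=(v,u)$ is a folding. Unless we say otherwise,
$s_B$ is the sign of $u$ on the seam $\gamma_B$.

Consider a petal in a triangle of ceiling $\delta$, and write $\tau=\rho-y$.
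The petal has two \emph{tracks}, one starting on each side. A track follows the
level line $w=\delta$ into the petal. In a corner petal of angle $\alpha$ it
meets the bisector, and then follows the bisector down to the corner. Along a
track, $|u|$ equals
\begin{equation}\label{track}
\delta\quad\text{(flat petal)},\qquad
\min\bigl(\delta,\ \epsilon+\tau\tan(\alpha/2)\bigr)\quad\text{(corner petal)}.
\end{equation}
This value bounds $|u|$ on the whole part of the petal with the same or smaller
$\tau$. It equals $\delta$ when $\tau\geq\rho/2$. Tracks of neighboring petals
in a triangle start at the same point of the spine.

\medskip\noindent{\bf First columns.}
The first column of a flap $\Phi$ is $\{0<y<\delta^+(\Phi)\}$. In each district
list the triangles, starting with $T_0$, so that $\beta$ is nonincreasing and
each triangle is linked to an earlier one. This is possible because an optimal
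chain to an unlisted triangle of largest $\beta$ contains a first unlisted
triangle, which has the same $\beta$. The ceilings are then nonincreasing along
the list.

The first column of the bank along the outer boundary is hosted by the last
column of the surrounding river. Both seams lie on a level line $w=\din$ in the
main channel. Now take the triangles $T$ in order. Some flap with a petal in
$T$ already has a host. Starting from it, go around $T$. Whenever we reach a
flap without a host, let its first column be hosted by the first column of the
preceding flap. The seams are the two tracks that start at their common
boundary.

A flap $\Phi$ that receives its host at $T$ has $\delta^+(\Phi)=\delta(T)$,
because $T$ is the first triangle in which it has a petal. Its host is at least
this wide, so (1) of Lemma \ref{stack} holds. Its packet will consist of $\Phi$,
flaps that receive hosts at $T$ or later, and the rivers with these flaps as
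outer banks, together with everything those rivers enclose. Thus
$|u|\leq\delta(T)$ on the packet, with equality on both seams, and (2) holds.
The same argument applies to the bank, with $\din$ in place of $\delta(T)$.

\medskip\noindent{\bf The remaining columns of a flap.}
Each of these is hosted by the preceding column, and both of its seams lie on
one path.

Suppose first that $\Phi$ has type I or II. Let $H(\tau)$ be the maximum of
(\ref{track}) over its petals. There is a flat petal, so
$H\geq\delta^-(\Phi)$. By (\ref{low}), $H(\tau)$ bounds $|u|$ on the part of
$\Phi$ with the same or smaller $\tau$. After the first column, follow a track
that attains $H$, breaking ties in favor of the one that attains it longest.
Start a new column whenever the track changes. The functions (\ref{track}) are
nondecreasing in $\tau$, so (2) holds for these columns.

The changes of track are well separated. As $\tau$ decreases, a track can be
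overtaken only while it is descending, and only by a track that is still at its
ceiling. The new track has a lower ceiling $\delta'$ and a smaller value of
$\cot(\alpha/2)$. The change occurs at
$\tau=(\delta'-\epsilon)\cot(\alpha/2)$, where $\alpha$ is the angle of the old
petal. Ceilings are powers of $2$, so successive values of $\tau$ drop by a
factor of at least $2$, and all are at least $d/P$. There are only boundedly
many petals. So we can divide each interval between changes into equal columns,
no wider than the preceding ones, with all widths at least $d/P$.

If $\Phi$ has type III, divide the rest of it into equal columns with width
between $\delta^+(\Phi)/2$ and $\delta^+(\Phi)$. Put the seams on the spoke that
ends at its center, if there is one, and otherwise on any edge of the
triangulation there. On this path $|u|\leq\epsilon$. Moreover $|u|$ is minimal
there on each level curve, and does not decrease toward the center. Since $u$
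has constant sign on $\Phi$, condition (2) holds with $s_B$ equal to the
opposite sign.

\medskip\noindent{\bf The columns of a river.}
Divide the part $t>2n^4a$ into equal columns with width in $[\dout/2,\dout]$.
Divide the part $t<2n^4a$ into equal columns with width in $[\din,2\din]$. Only
the first part is present when $a=0$, and only the second for the outermost
river. Each column is hosted by the preceding one, and the first is hosted by
the first column of the outer bank, if there is one. Condition (1) holds
because $4\din\leq\dout\leq\delta^-$ of the outer bank. The last column is wide
enough to host the inner bank.

All the seams lie in the main channel. For the first part, start in the outer
bank and follow a level line $w=B+\dout-\din$ inward to the ridge. Then follow
the ridge down to $t=2n^4a$. In the river, $|u|=H(t)$ along this path, and in
the bank $|u|=\dout$. For the second part use the level line $w=\din$, on which
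$|u|=\din$. We have $|u|\leq\din$ on the second part and on everything it
encloses. So (\ref{river}) gives (2).

\medskip
In every column the seams we have chosen are equal or disjoint. Hence Lemma
\ref{stack} applies, and $F$ is a flat folding of $D$.

Finally we count the creases. The function $w$ has at most $P$ linear pieces,
and each is cut by at most $P$ level lines at which $z$ changes slope. There
are at most $P$ flaps and rivers. By Lemma \ref{ceiling}, each has at most $P$
columns. For a river, this is because its two parts have lengths $O(n^{-4}b)$
and $O(n^4a)$, while $\dout\geq n^{-4}b/P$ and $\din\geq n^4a/P$. The ratio
$b/a$ does not enter. Each spine consists of at most $P$ segments. These
families of segments cut $D$ into at most $n^C$ polygons, on each of which $F$
is an isometry. Restricting $F$ to $R$ proves Theorem \ref{main}.

\end{document}
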